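# THE EXACT BANDWIDTH RANGE FOR RANK-BASED CHECKS OF SINGLE-INDEX MODELS

Claude

*Autonomous unpublished manuscript*

We study the score statistics proposed by Stute and Zhu for checking a single-index model. After a correction at the boundary, they admit an i.i.d. representation as soon as the bandwidth satisfies $nh/\ln n\to\infty$. The index estimator may converge at any polynomial rate, the bandwidth may depend on the data, and the link need not be continuous. A law of the logarithm for the remainder, with its exact constant, shows that the bandwidth condition is necessary. The logarithmic regularity condition we use is also sharp. An asymptotically distribution-free test follows.

**1. Introduction.** Let $Y$ be a response and $X=(x_1,\ldots,x_p)^T$, $p\ge2$, a vector of covariates. The single-index model asserts that $\mathbb E(Y|X)=\Phi(\beta^TX)$, with both the direction $\beta$ and the link $\Phi$ unknown. Checks of this model have been developed by Fan and Li [8], Xia, Li, Tong and Zhang [16], Escanciano and Song [7] and Maistre and Patilea [13], among others.

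Stute and Zhu [15] order the data along an estimated projection $\hat\beta^TX$, smooth over about $nh$ neighbors in rank, and add up weighted residuals. Their main theorem asserts an i.i.d. representation of this sum for every root-$n$ consistent $\hat\beta$. It assumes twice differentiable regression functions and
$$n^{-1/2+1/\gamma}\ll h\ll n^{-1/4},$$
where $X$ has $\gamma>2$ moments. Song [14] obtained a representation which is uniform in the index and allows cube-root consistent estimators, under $n^{-1/2}h^{-2}\ln(1/h)\to0$. Escanciano, Jacho-Chávez and Lewbel [6] gave an expansion for kernel residuals in smooth models which is also uniform in the bandwidth.

There is a natural obstacle at $h=n^{-1/2}$. Below it, an error of order $n^{-1/2}$ in the direction typically replaces almost all neighbors of an observation, so the kernel cannot be expanded around the true index. In the related theory of matching, small neighborhoods have been handled by discretizing the estimator [1, 10] or by computing it from a separate sample [12].

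We show that the true limit for arbitrary estimators is $h\gg(\ln n)/n$. Theorem 2.1 gives the representation down to this limit, with a logarithmic modulus of continuity in mean in place of two derivatives. Theorem 2.3 determines the remainder at and below the limit, and Theorem 2.5 shows that the modulus cannot be relaxed. Two corrections to [15] are needed along the way: the original statistic may diverge because of a boundary effect, and the estimation of $\beta$ in general contributes to the limit.

Section 2 contains the results. Section 3 derives a test and treats two examples. The proofs are collected in Section 4.

**2. Main theorems.** Let $(X_i,\varepsilon_i)$ be independent copies of $(X,\varepsilon)$, where $\mathbb E(\varepsilon|X)=0$. We observe $X_i$ and
$$Y_{in}=Y_i+n^{-1/2}s(X_i),\qquad Y_i=\Phi(\beta^TX_i)+\varepsilon_i,\qquad1\le i\le n.$$
The null model is $s=0$. Let $W=W(X)$ be a weight, let $F^\theta$ be the distribution function of $\theta^TX$, and put
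$$U^\theta=F^\theta(\theta^TX),\qquad\psi_\theta(u)=\mathbb E(Y|U^\theta=u),\qquad\bar W_\theta(u)=\mathbb E(W|U^\theta=u).$$
At $\theta=\beta$ we write $U,\psi,\bar W$. Set $V=W-\bar W(U)$ and $\mu=\mathbb E[s(X)V]$.

Let $K$ be a bounded symmetric probability density on $[-1,1]$, positive and nonincreasing on $[0,1)$. We take $k=nh\ge2$ to be an integer and define
$$w_0=0,\qquad w_d=K(d/k)\Big/\sum_{l\ne0}K(l/k),\quad d\ge1.$$
For $d\ge1$ these weights are nonincreasing, are at most $C/k$, vanish beyond $k$ and add up to $1/2$. Let $R_i$ be the rank of $\theta^TX_i$, with ties broken by index. Define matrices $S$ and $L$, depending on $\theta$ and $k$, by
$$S_{ij}=w_{|R_i-R_j|},\qquad(Lz)_i=\sum_jS_{ij}(z_i-z_j).$$
The row sums $\chi_i$ of $S$ are at most one, and equal one except at the $2k$ extreme ranks. Applying $L$ to the responses gives the residuals, whose weighted sum is
$$T_n(\theta,k)=n^{-1/2}\sum_{i<j}S_{ij}(Y_{in}-Y_{jn})(W_i-W_j).$$
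This is the statistic of [15], except that the kernel weights are normalized and the mass missing at the boundary is assigned to the observation itself. Differencing of ordered data is an established device; see Yatchew [17].

Let $D_n(\theta,k)$ be the expectation of $T_n(\theta,k)$ for fixed arguments and $s=0$. Define the remainder $\rho_n$ by
$$T_n(\theta,k)=\mu+D_n(\theta,k)+n^{-1/2}\sum_{i=1}^n\varepsilon_iV_i+\rho_n(\theta,k).\tag{2.1}$$
We write $\|\cdot\|_e$ for the $L^e$-norm of a random variable or of a function on $(0,1)$. Such functions are extended by zero. Our conditions are as follows.

A (i) $\mathbb Es^2(X)+\mathbb E|Y|^q+\mathbb E|W|^r<\infty$, where $\nu:=1-1/q-1/r>1/2$.

(ii) For some $a\in(2,q)$ and $b\in(2,r)$ with $1/a+1/b=1/2$, the function
$$\omega(t)=\sup_{|u|\le t}\{\|\psi(\cdot+u)-\psi\|_a+\|\bar W(\cdot+u)-\bar W\|_b\}+\sup_{\|\theta-\beta\|\le t}\|\mathbb E(V|\theta^TX)\|_b$$
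satisfies $\omega(t)=o(|\ln t|^{-1/2})$ as $t\to0$.

B $\mathbb E\|X\|^\gamma<\infty$ for some $\gamma>0$, and the $\theta^TX$ have uniformly bounded densities for $\theta$ near $\beta$.

Fix any $0<\alpha<1$ and put $\Theta_n=\{\theta:\|\theta-\beta\|\le n^{-\alpha}\}$.

THEOREM 2.1. *Under* A *and* B, *for every sequence $k_n\ge2$,*
$$\sup_{\theta\in\Theta_n}\ \max_{k_n\le k\le n^{1-\alpha}}|\rho_n(\theta,k)|=O_{\mathbb P}\big(\sqrt{\ln n/k_n}\big)+o_{\mathbb P}(1).$$
*In particular,*
$$\rho_n(\hat\beta,\hat k)=o_{\mathbb P}(1)\tag{2.2}$$
*whenever $\hat\beta-\beta$ and $\hat h=\hat k/n$ are $O_{\mathbb P}(n^{-\alpha})$ and $n\hat h/\ln n\to\infty$ in probability.*

Here and below, an estimator is any measurable function of the sample with the stated rate. The centering $D_n$ is given explicitly in (4.9). In three situations it has a simple form.

COROLLARY 2.2. *Assume* A *and* B. *Let $\hat\beta$ be root-$n$ consistent and $n\hat h/\ln n\to\infty$, with all limits involving $\hat h$ taken in probability. Suppose that one of the following holds.*

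(a) *The map $\theta\mapsto\Phi(\theta^TX)$ has $L^2$-derivative $\Phi'(\beta^TX)X^T$ at $\beta$. Moreover, $\Phi=\Phi_1-\Phi_2$ with $\Phi_j$ monotone and $\|\Phi_j(\theta^TX)\|_q$ bounded near $\beta$, and $n^{1/2}\hat h^\nu\to0$.*

(b) *$\Phi=\psi\circ F^\beta$ with $\psi\in C^2[0,1]$, $W$ is bounded, $\mathbb E\|X\|^2<\infty$ and $n\hat h^4\to0$.*

(c) *The map $\theta\mapsto\mathbb E(W|\theta^TX)$ has an $L^2$-derivative $\dot W^T$ at $\beta$. Moreover, for $\theta$ near $\beta$, $\bar W_\theta$ is a difference of monotone functions with uniformly bounded $L^r$-norms, and $n^{1/2}\hat h^\nu\to0$.*

*Then*
$$T_n(\hat\beta,\hat k)=\mu+n^{-1/2}\sum_{i=1}^n\varepsilon_iV_i-G\,n^{1/2}(\hat\beta-\beta)+o_{\mathbb P}(1),\tag{2.3}$$
*where $G=\mathbb E[\Phi'(\beta^TX)VX^T]$ in* (a) *and* (b), *and $G=\mathbb E[\Phi(\beta^TX)\dot W^T]$ in* (c).

The single choice $k=\lceil\ln^2n\rceil$ serves in all three cases, whatever the values of $q,r$ and $\gamma$.

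We next describe what happens with fewer neighbors. Put
$$\lambda_k^2=2\sum_{d\ge1}w_d^2,\qquad v=\mathbb E[\mathbb E(\varepsilon^2|U)\,\mathbb E(V^2|U)].$$
Note that $\lambda_k^2\asymp1/k$, and that $k\lambda_k^2\to\int K^2$ as $k\to\infty$.

THEOREM 2.3. *Assume* A *and* B. *Suppose that $X$ has a bounded density, that $\|X\|$ and $W$ have moments of all orders, and that $\mathbb E(|\varepsilon|^3|X)$ is bounded. If $2\le k=O(\ln n)$, then, for either sign,*
$$\frac{\sup_{\theta\in\Theta_n}\pm\rho_n(\theta,k)}{\lambda_k\sqrt{\ln n}}\to\sqrt{2(p-1)(1-\alpha)v}\qquad\text{in probability}.$$

For example, if $nh/\ln n\to c\in(0,\infty)$, the largest remainder over $\|\theta-\beta\|\le n^{-1/2}$ tends to $\{c^{-1}(p-1)v\int K^2\}^{1/2}$.

COROLLARY 2.4. *Consider any model as in Theorem* 2.3 *with $v>0$, and a nonrandom $h\le n^{-\alpha}$. Then* (2.2) *holds for every root-$n$ consistent estimator if and only if $nh/\ln n\to\infty$.*

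*If, in addition, $\psi\in C^2[0,1]$, $W$ is bounded, $\bar W\in C^1[0,1]$ and $\int\psi'\bar W'\ne0$, then* (2.3) *holds for every such estimator if and only if*
$$nh/\ln n\to\infty\qquad\text{and}\qquad nh^4\to0.$$

One would like to delete A(ii) from Theorem 2.1. It is not even possible to replace $o$ by $O$.

THEOREM 2.5. *Let $0<\delta<1/2$. There is a model with linear link, normal errors, bounded $X$ and bounded continuous $W$ which satisfies* A(i), B *and $\omega(t)=O(|\ln t|^{-1/2})$, and has the following property. For each nonrandom $k\le n^{1/2-\delta}$ with $k/\ln n\to\infty$, assertion* (2.2) *fails for some root-$n$ consistent estimator.*

Both logarithms are the price of admitting arbitrary estimators. Either can be removed by Le Cam's device of rounding $\hat\beta$.

THEOREM 2.6. *Assume* A(i) *and* B. *Let $\hat\beta$ be root-$n$ consistent with values in $n^{-1/2}\mathbb Z^p$, and let $k\le n^{1-\alpha}$ be nonrandom. Suppose either that* A(ii) *holds and $k\to\infty$, or that $\omega(t)\to0$ and $k\ge\ln n$. Then* (2.2) *holds, and so does* (2.3) *in cases* (a)–(c).

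REMARK 2.7. The translation terms in $\omega$ always tend to zero. They are of polynomial order for Hölder functions of any positive exponent. By (4.10), the same is true for differences of monotone functions in $L^q$ and $L^r$, respectively, so jumps are allowed.

If $X$ has a density $f_X$, then $\omega(t)\to0$ is automatic. Indeed, let $\varphi(X)$ be integrable with $\mathbb E(\varphi|U)=0$. The matrix $M=I+\beta(\theta-\beta)^T/\|\beta\|^2$ satisfies $\theta^Tx=\beta^TMx$. Testing against bounded functions of $\theta^TX$ and substituting, we get
$$\|\mathbb E(\varphi|\theta^TX)\|_1\le\int\left|\frac{(\varphi f_X)(M^{-1}x)}{\det M}-(\varphi f_X)(x)\right|dx\to0\tag{2.4}$$
as $\theta\to\beta$. Take $\varphi=V$ and interpolate between $L^1$ and $L^r$.

DISCUSSION 2.8. Compared with the main theorem of [15], Theorem 2.1 lowers the required number of neighbors from $n^{1/2+1/\gamma}$ to $\ln n$. It needs no derivatives of $\psi$, $\bar W$ or $K$, no regularity of $s$, and neither a root-$n$ rate nor a nonrandom bandwidth.

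In two respects our conditions are not implied by those of [15]. First, A(i) is stronger than square integrability of $YW$ and $\varepsilon W$. Among conditions on marginal moments it is optimal up to the endpoint, since $\mathbb E\varepsilon^2V^2$ can be infinite when $\nu<1/2$. Second, the last term of $\omega$ involves directions near $\beta$. Song [14] also has a condition on these directions, namely two uniformly bounded derivatives of the regression on $U^\theta$.

The term in (2.3) involving $G$ is of a kind familiar from single-index theory [7, 11, 16]. It is absent from formula (2.6) of [15]. Example 3.2 shows that it cannot be omitted and that the boundary correction is necessary.

**3. Applications and examples.**

3.1. *A distribution-free test.* Let $W$ now have $d\ge p$ components, so that $G$ is a $d\times p$ matrix. Suppose that $G$ has rank $p-1$, that $\beta_1\ne0$, and that $\Sigma=\mathbb E[\varepsilon^2VV^T]$ is nonsingular. Write $\hat T_n=T_n(\hat\beta,\hat k)$. With $\mathbf e_j$ the unit vectors, let $\hat G$ have the columns
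$$\hat T_n-T_n(\hat\beta+n^{-1/2}\mathbf e_j,\hat k),\qquad2\le j\le p.$$
With $L$ evaluated at $(\hat\beta,\hat k)$ and $\hat\varepsilon_i$ the residuals, put
$$\hat\Sigma=n^{-1}\sum_i\hat\varepsilon_i^2(LW)_i(LW)_i^T.$$
We eliminate the estimation effect as in tests of overidentifying restrictions [9].

COROLLARY 3.1. *Suppose each component of $W$ satisfies the conditions for* (2.3) *in Corollary* 2.2 *or Theorem* 2.6. *Then*
$$\min_t(\hat T_n-\hat Gt)^T\hat\Sigma^{-1}(\hat T_n-\hat Gt)$$
*converges in distribution to a chi-square variable with $d-p+1$ degrees of freedom and noncentrality $\min_t(\mu-Gt)^T\Sigma^{-1}(\mu-Gt)$.*

3.2. *Two examples.*

EXAMPLE 3.2. Let $X$ be standard normal in $\mathbb R^2$, $\beta=(1,0)^T$ and $s=0$, and let $\varepsilon$ be an independent random sign. With $F$ the standard normal distribution function, take
$$\Phi=2+F,\qquad W=2+F(x_1)+\sin x_2.$$
Then $\psi(u)=\bar W(u)=2+u$, $V=\sin x_2$ and $|\mathbb E(V|\theta^TX)|\le|\theta_2\theta^TX|/\|\theta\|^2$. Both parts of Corollary 2.4 apply. The conditions of Theorem 2.1 in [15] hold as well, for $\hat\beta=\beta$, a smooth $K$ and $k=\lceil n^{2/3}\rceil$.

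The weights used in [15] are $1+O(1/k)$ times ours. Hence the statistic defined there equals
$$T_n(\beta,k)+n^{-1/2}\sum_i(1-\chi_i)Y_iW_i+O(n^{1/2}/k).$$
The first term is $O_{\mathbb P}(1)$ by (2.3). Since $Y_iW_i\ge1$ and $\sum_i(1-\chi_i)=2\sum_ddw_d\asymp k$, the second is of order $n^{1/6}$. Thus the original statistic diverges. The reason is that the smoothing error at the boundary is of order one, whereas the proof of Lemma 4.3 in [15] takes it to be $O(h)$.

Moreover, $G=(0,e^{-1/2}\mathbb EF'(x_1))\ne0$. In [15] this contribution is lost just before (4.16), where $W_j$ is replaced by $\bar W(U_j)$.

EXAMPLE 3.3. Let $X$ be nondegenerate normal and $W$ a polynomial. Then $\mathbb E(W|\theta^TX)$ and $\mathbb E(V|\theta^TX)$ are polynomials in $\theta^TX$ with coefficients smooth in $\theta$.

For a polynomial link and errors with all moments, case (a) gives (2.3) whenever $(\ln n)/n\ll h\le n^{-1/2-\delta}$ for some $\delta>0$. This range lies entirely below that of [15]. With a rounded estimator and $k=\lceil\ln^2n\rceil$, Theorem 2.6 and case (c) give (2.3) for every measurable link such that $Y$ has a moment of order greater than two.

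**4. Proofs.** Throughout, $n$ is large, and constants do not depend on $n$, on $\theta\in\Theta_n$ or on $2\le k\le n^{1-\alpha}$. A function of one observation is identified with the vector of its $n$ values, and vectors are multiplied coordinatewise. For $z\in\mathbb R^n$, put $|z|_e=(n^{-1}\sum|z_i|^e)^{1/e}$. In each of these norms $S$ is a contraction and $L$ has norm at most two.

For $H\ge0$, write $H\prec t_n$ if $\|H\|_{c\ln n}=O(t_n)$ for every fixed $c>0$. This relation is compatible with sums, products, fixed powers and conditional expectations. A uniform bound of this type also passes to the maximum of $n^{O(1)}$ variables.

We use the following inequality of Boucheron, Bousquet, Lugosi and Massart ([3], Theorem 2). Let $H$ be a function of $n$ independent variables. Let $H_i'$ be its value when the $i$th is replaced by an independent copy, and let $\mathbb E'$ integrate over the copies. For $m\ge2$,
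$$\|(H-\mathbb EH)_+\|_m\le C\sqrt m\,\Big\|\Big\{\sum_i\mathbb E'(H-H_i')_+^2\Big\}^{1/2}\Big\|_m.\tag{4.1}$$
Applying this to $\pm H$, we may drop the positive parts. By Jensen's inequality we may also drop $\mathbb E'$.

Suppose the $z_i$ are independent and bounded by $B$, that $e\ge2$, and that $M$ has spectral norm at most one. The function $z\mapsto|Mz|_e$ is convex with Euclidean Lipschitz constant $n^{-1/e}$. The sum in (4.1) is then at most $4B^2n^{-2/e}$, whence
$$\big\||Mz|_e\big\|_m\le\mathbb E|Mz|_e+C\sqrt m\,Bn^{-1/e}.\tag{4.2}$$

We truncate by setting $Y^\circ=Y1_{\{|Y|\le n^{1/q}\}}$ and $W^\circ=W1_{\{|W|\le n^{1/r}\}}$. With probability tending to one, this changes no observation. For fixed $\theta$, decompose
$$Y^\circ=f(U^\theta)+\xi,\qquad W^\circ=g(U^\theta)+\zeta,$$
where $f$ and $g$ are the conditional expectations given $U^\theta$. Write $\xi^\beta,\zeta^\beta$ for $\xi,\zeta$ at $\theta=\beta$. Given $\mathcal U=\sigma(U_1^\theta,\ldots,U_n^\theta)$, the matrix $S$ is fixed and the pairs $(\xi_i,\zeta_i)$ are independent and centered.

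Finally, put $\eta=\omega(n^{-\tau})+n^{-\tau}$, where $\tau>0$ is a sufficiently small constant. Lemmas 4.1–4.4 use only A(i) and B. Condition A(ii) will enter through $\eta\sqrt{\ln n}\to0$.

LEMMA 4.1. *There are functions $\ell_1,\ell_2$, bounded by $Cn^\tau$ and with Lipschitz constant $Cn^{2\tau}$, such that*
$$\|f-\ell_1\|_a+\|\xi-\varepsilon\|_a+\|g-\ell_2\|_b+\|\zeta-V\|_b\le C\eta.$$
*The same holds without truncation.*

PROOF. On $\{\|X\|\le n^{\alpha/2}\}$ the projections $\theta^TX$ and $\beta^TX$ differ by at most $n^{-\alpha/2}$. By B, both $\sup|F^\theta-F^\beta|$ and $\mathbb E|U^\theta-U|$ are therefore $O(n^{-\alpha/2}+n^{-\alpha\gamma/2})$. For small $\tau$ this gives
$$\|U^\theta-U\|_{\max(a,b)}\le Cn^{-3\tau}.$$
Let $\ell_1,\ell_2$ be the convolutions of $\psi,\bar W$ with the triangular density on $[-n^{-\tau},n^{-\tau}]$. They obey the stated bounds, and
$$\|\psi(U)-\ell_1(U^\theta)\|_a+\|\bar W(U)-\ell_2(U^\theta)\|_b\le C\eta.$$
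Now condition on $U^\theta$, using $\mathbb E(\varepsilon|U^\theta)=0$ and $\|\mathbb E(V|U^\theta)\|_b\le\eta$. This proves the untruncated assertion. Truncation costs $\|Y-Y^\circ\|_a\le Cn^{1/q-1/a}$ and $\|W-W^\circ\|_b\le Cn^{1/r-1/b}$. □

Let $U_{(j)}$ be the order statistics of the $U_i^\theta$, with $U_{(j)}=0$ for $j\le0$ and $U_{(j)}=1$ for $j>n$. Put $\Delta=\max_j(U_{(j+2k+2)}-U_{(j)})$. Each of these spacings has $m$th moment at most $\{(2k+2+m)/n\}^m$, by the formula for beta moments. Hence
$$\Delta\prec(k+\ln n)/n.\tag{4.3}$$
Define $x(u)=|f(u)-\ell_1(u)|+Cn^{2\tau}\Delta$, and define $y(u)$ likewise from $g$ and $\ell_2$. For $|u-u'|\le\Delta$,
$$|f(u)-f(u')|\le x(u)+x(u'),\qquad|g(u)-g(u')|\le y(u)+y(u').\tag{4.4}$$

LEMMA 4.2. *We have $|\xi|_a\prec\|\varepsilon\|_a+\eta$, $|S\xi|_a\prec\|\varepsilon\|_ak^{-1/2}+\eta$ and*
$$|x|_a+|Lf|_a+|(1-\chi)\xi|_a+|\xi-\xi^\beta|_a\prec\eta.$$
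*The same holds with $(\zeta,V,y,g,b)$ in place of $(\xi,\varepsilon,x,f,a)$.*

PROOF. The variables $\xi$, $\xi^\beta$ and $f-\ell_1$ are bounded by $Cn^{1/q}$, so the last term in (4.2) is $O(n^{-\tau})$ when $e=a$ and $m=O(\ln n)$. Lemma 4.1, (4.2) and (4.3) give the bounds for $\xi$, $\xi-\xi^\beta$ and $x$. By (4.4), $|Lf|_a\le2|x|_a$. For fixed $a<a'<q$, Hölder's inequality and (4.2) give
$$|(1-\chi)\xi|_a\le(2k/n)^{1/a-1/a'}|\xi|_{a'}\prec n^{-\tau}.$$
The Marcinkiewicz–Zygmund inequality, $S_{ij}^2\le CS_{ij}/k$ and Jensen's inequality yield
$$\mathbb E(|S\xi|_a^a\,|\,\mathcal U)\le\frac Cn\sum_i\mathbb E\Big[\Big(\sum_jS_{ij}^2\xi_j^2\Big)^{a/2}\Big|\,\mathcal U\Big]\le Ck^{-a/2}\mathbb E(|\xi|_a^a\,|\,\mathcal U).$$
Apply (4.2) conditionally on $\mathcal U$, with $M=S$, to obtain the bound for $S\xi$. The argument for $\zeta$ is identical. □

The next lemma is the main step. It concerns a fixed direction, but controls moments up to order $\ln n$. Put
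$$Z=Z(\theta,k)=n^{-1/2}(Y^\circ)^TLW^\circ,\qquad N_n=n^{-1/2}\sum_i(\xi_i^\beta\zeta_i^\beta-\mathbb E\xi^\beta\zeta^\beta).$$

LEMMA 4.3. *For $2\le m\le\ln n$,*
$$\|Z-\mathbb EZ-N_n\|_m\le C\sqrt m\,r_n(k),\qquad r_n(k)=\|\varepsilon\|_ak^{-1/2}+\eta(1+k^{-1}\ln n)^{1/2}.$$

PROOF. Let $c(U^\theta)=\mathbb E(\xi\zeta|U^\theta)$ and $J=n^{1/2}\mathbb E(Z|\mathcal U)$. Then
$$n^{1/2}Z=\sum_i(\xi_i\zeta_i-c_i)+H+J,$$
where
$$H=\sum_i(\chi_i-1)(\xi_i\zeta_i-c_i)-\xi^TS\zeta+\xi^TLg+\zeta^TLf.$$
We treat the three terms in turn.

*The sum.* By Lemma 4.1, $\|\xi\zeta-\varepsilon V\|_2\le C\eta$. Since $\mathbb E(\varepsilon V|X)=0$, also $\|c\|_2\le C\eta$. The i.i.d. variables $z_i=\xi_i\zeta_i-c_i-\xi_i^\beta\zeta_i^\beta$ thus have $L^2$-norm $O(\eta)$. They and the $c_i$ are bounded by $Cn^{1/q+1/r}$, so (4.2) gives $|z|_2+|c|_2\prec\eta$. By (4.1),
$$\Big\|n^{-1/2}\sum_i(\xi_i\zeta_i-c_i)-N_n\Big\|_m\le C\sqrt m\,\eta.$$

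*The term $H$.* It is centered given $\mathcal U$. Since $S$ has zero diagonal, replacing $(\xi_i,\zeta_i)$ by a conditionally independent copy gives
$$H-H_i'=(\chi_i-1)(\xi_i\zeta_i-\xi_i'\zeta_i')+(\xi_i-\xi_i')(Lg-S\zeta)_i+(\zeta_i-\zeta_i')(Lf-S\xi)_i.$$
Hölder's inequality $|zz'|_2\le|z|_a|z'|_b$ and Lemma 4.2 show that
$$\Big\{n^{-1}\sum_i(H-H_i')^2\Big\}^{1/2}\prec\|\varepsilon\|_ak^{-1/2}+\eta.$$
The conditional form of (4.1) gives $\|n^{-1/2}H\|_m\le C\sqrt m\,r_n(k)$.

*The term $J$.* We have $J=\sum_{i<j}w_{j-i}Q(U_{(i)},U_{(j)})$, where
$$Q(u,u')=c(u)+c(u')+\{f(u)-f(u')\}\{g(u)-g(u')\}.$$
Set $\phi=C[c^2+\eta^4\{(x/\eta)^a+(y/\eta)^b\}]$. Since $2/a+2/b=1$, (4.4) and Young's inequality imply
$$Q^2(u,u')\le\phi(u)+\phi(u')\qquad\text{for }|u-u'|\le\Delta.$$
The preceding bounds give $|\phi|_1\prec\eta^2$ and $\int_0^1\phi\prec\eta^2$.

Deleting $u_l$ from an ordered configuration $u_1<\cdots<u_n$ decreases $J$ by
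$$\sum_{j\ne l}w_{|j-l|}Q(u_l,u_j)-\sum_{i<l<j}(w_{j-i-1}-w_{j-i})Q(u_i,u_j).$$
The coefficients in each sum are nonnegative. They total at most one in the first sum, and at most $\sum_{d\ge2}(d-1)(w_{d-1}-w_d)=1/2$ in the second. A point $u_j\ne u_l$ occurs only if $|j-l|\le k$, and then with total coefficient at most $2w_1$. If all points which occur are within $\Delta$ of each other, the Cauchy–Schwarz inequality bounds the squared change by
$$C\phi(u_l)+\frac Ck\sum_{0<|j-l|\le k}\phi(u_j).\tag{4.5}$$

Replacing one $U_i^\theta$ by an independent uniform $U'$ is a deletion followed by an insertion. By the definition of $\Delta$, (4.5) applies to both steps. The point $U_{(j)}$ occurs in the insertion only if $U'\in(U_{(j-k-1)},U_{(j+k+1)})$, an interval of length at most $\Delta$. Therefore, by (4.3),
$$n^{-1}\sum_i\mathbb E'(J-J_i')^2\le C\int_0^1\phi+C(1+n\Delta/k)|\phi|_1\prec\eta^2(1+k^{-1}\ln n).$$
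Apply (4.1) to $J$, and note that $\mathbb EJ=n^{1/2}\mathbb EZ$. □

To pass to all directions, we show that the ranks are almost determined by a grid of polynomial size.

LEMMA 4.4. *There are a set $\Gamma_n\subset\Theta_n$ of cardinality $n^{O(1)}$ and a map $\theta\mapsto\theta'\in\Gamma_n$ with the following properties. With probability tending to one, for all $\theta\in\Theta_n$ simultaneously, at most $6p$ observations have different ranks under $\theta$ and $\theta'$. For each fixed $\theta$, the probability that any rank differs is $O(n^{-2})$.*

PROOF. Take a net of mesh $n^{-N}$ with $O(n^{Np})$ points, and put $t=2n^{3/\gamma-N}$. Outside an event of probability $O(n^{-2})$, we have $\max_i\|X_i\|\le n^{3/\gamma}$. Passing from $\theta'$ to $\theta$ then moves each projection by at most $t/2$. An observation whose $\theta'$-projection is farther than $t$ from all others keeps its rank.

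Call $j$ *close* if $|\theta'^T(X_j-X_i)|\le t$ for some $i<j$. Given the earlier observations, this has probability at most $Cnt$. Choose $N\ge4$ so large that $Cn^2t\le n^{-N/2}$. The probability that some $\theta'$ has $2p+1$ close indices is then $O(n^{Np-N(2p+1)/2})\to0$.

The projections of indices which are not close are more than $t$ apart. Each close index thus has at most two of them within distance $t$. Hence the number of changed ranks is at most three times the number of close indices. For fixed $\theta'$, a close index exists with probability at most $n^{-N/2}$. □

PROOF OF THEOREM 2.1. On the event of Lemma 4.4, the matrices $S$ at $\theta$ and $\theta'$ differ only in $6p$ rows and columns. The absolute differences of their entries sum to at most $24p$. Hence
$$|Z(\theta,k)-Z(\theta',k)|\le Cn^{1/2-\nu}\to0.$$
Since $|Z|\le Cn$, the last part of the lemma shows that the two expectations differ by $O(1/n)$. With $q',r'$ the conjugate exponents of $q,r$,
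$$|D_n-\mathbb EZ|\le2n^{1/2}\{\|Y-Y^\circ\|_{r'}\|W\|_r+\|Y\|_q\|W-W^\circ\|_{q'}\}\le Cn^{1/2-\nu}.$$
Also, $N_n-n^{-1/2}\sum\varepsilon_iV_i$ is centered with variance $O(\eta^2)$.

Next, note the identity
$$LW^\circ-\zeta^\beta=-S\zeta+\{Lg-(1-\chi)\zeta+\zeta-\zeta^\beta\}\tag{4.6}$$
and its analogue for $Y^\circ$. Lemma 4.2 bounds these vectors on $\Gamma_n$. Passing from $\theta'$ to $\theta$ costs $Cn^{1/r-1/b}$ and $Cn^{1/q-1/a}$ in the respective norms. Taking suprema over the range in the theorem, we get
$$\sup\{|LY-\varepsilon|_a+|LW-V|_b\}=O_{\mathbb P}(k_n^{-1/2}+\eta).\tag{4.7}$$
The alternative adds $n^{-1}\sum s(X_i)(LW)_i$ to the statistic. By (4.7), this is uniformly $\mu+O_{\mathbb P}(k_n^{-1/2}+\eta)+o_{\mathbb P}(1)$.

Finally, apply Lemma 4.3 with $m=\ln n$ to the $n^{O(1)}$ pairs $(\theta',k)$. Altogether,
$$\sup|\rho_n|=O_{\mathbb P}\big(\sqrt{\ln n}\,r_n(k_n)+k_n^{-1/2}\big)+o_{\mathbb P}(1).\tag{4.8}$$
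Since $\eta\sqrt{\ln n}\to0$, the first assertion follows. For (2.2), use $\alpha/2$ in place of $\alpha$, and choose $k_n$ with $k_n/\ln n\to\infty$ and $\mathbb P(\hat k\ge k_n)\to1$. □

PROOF OF COROLLARY 2.2. Take $\alpha=1/4$. Given the first two observations, $|R_1-R_2|-1$ is binomial with parameters $n-2$ and $|U_1^\theta-U_2^\theta|$. Hence
$$D_n(\theta,k)=\tfrac12n^{1/2}\,\mathbb E[\kappa(U_1^\theta-U_2^\theta)(Y_1-Y_2)(W_1-W_2)],\tag{4.9}$$
where $\kappa(t)=\sum_dw_dB_{d,n-d}(|t|)$ and $B_{d,n-d}$ is the beta density. Thus $\kappa$ is a symmetric probability density, with $\int|t|^j\kappa\asymp h^j$ for each fixed integer $j\ge1$. Put
$$\chi(u)=\int_0^1\kappa(u-t)\,dt,\qquad\mathcal Lz(u)=\int_0^1\kappa(u-t)\{z(u)-z(t)\}\,dt,$$
$$\mathcal E(z,z')=\int_0^1z\,\mathcal Lz'=\int_0^1\kappa(t)\int_0^{1-t}\{z(u+t)-z(u)\}\{z'(u+t)-z'(u)\}\,du\,dt.$$
With $V_\theta=W-\bar W_\theta(U^\theta)$, (4.9) becomes
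$$n^{-1/2}D_n=\mathbb E[\Phi(\beta^TX)\Lambda],\qquad\Lambda=\chi(U^\theta)V_\theta+\mathcal L\bar W_\theta(U^\theta).$$
We have $0\le\chi\le1$ and $\int(1-\chi)=\int|t|\kappa\le h$. Lemma 4.1 gives $\|\mathcal L\bar W_\theta\|_2\le C(\eta+n^{2\tau}h)$ and $\|V_\theta-V\|_b\le C\eta$. Consequently $\|\Lambda-V\|_2\to0$ uniformly.

We also need that, for monotone $z$ on $(0,1)$ and $1\le e<q$,
$$\|z(\cdot+t)-z\|_e\le C|t|^{1/e-1/q}\|z\|_q.\tag{4.10}$$
To see this, let $t>0$. Monotonicity gives $|z|\le t^{-1/q}\|z\|_q$ on $[t,1-t]$. On $[t,1-2t]$ the increment is therefore bounded by $2t^{-1/q}\|z\|_q$, and its $L^1$-norm telescopes to at most $t$ times this. The remaining set has measure at most $3t$, and there Hölder's inequality applies. Taking $e=r'$, we obtain $|\mathcal E(z,z')|\le Ch^\nu\|z\|_q\|z'\|_r$ if either function is monotone.

Now let $\theta-\beta=O(n^{-1/2})$ and $z_\theta=\Phi\circ(F^\theta)^{-1}$. In case (b), $\Phi$ is Lipschitz and $\beta^TX$ has a density, so the $L^2$-differentiability required in (a) holds by dominated convergence. In both cases,
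$$n^{-1/2}D_n=-G(\theta-\beta)+\mathcal E(z_\theta,\bar W_\theta)+o(n^{-1/2}).$$
In case (a), the middle term is $O(h^\nu)$.

In case (b), optimality of the quantile coupling gives $\|z_\theta-\psi\|_2\le C\|(\theta-\beta)^TX\|_2$. Thus $\mathcal E(z_\theta-\psi,\bar W_\theta)=o(n^{-1/2})$. By Taylor's formula and the symmetry of $\kappa$,
$$|\mathcal L\psi(u)|\le C\int|t|\kappa(t)1_{\{u+t\notin[0,1]\}}\,dt+Ch^2.$$
Hence $\|\mathcal L\psi\|_1\le Ch^2$, and $\mathcal E(\psi,\bar W_\theta)=O(h^2)$ because $W$ is bounded.

In case (c), write
$$n^{-1/2}D_n=\mathbb E[\Phi(\beta^TX)V_\theta]-\mathbb E[\Phi(\beta^TX)(1-\chi(U^\theta))V_\theta]+\mathcal E(\psi_\theta,\bar W_\theta).$$
The first term vanishes at $\beta$ and equals $-G(\theta-\beta)+o(n^{-1/2})$. The other two are $O(h^\nu)$, by Hölder's inequality and (4.10). In each case, (2.3) now follows from Theorem 2.1. □

PROOF OF THEOREM 2.3. Fix $0<\delta<(1-\alpha)/3$. Enlarge $r$ so that $B=n^{1/r}$ satisfies $B^{p+2}\le n^{\delta/2}$. We have $\mathbb P(\|X\|>B)=O(n^{-3})$.

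The remainder is linear in the response. By (4.8), applied to the model with $\varepsilon=0$, its noise-free part is $o_{\mathbb P}(\lambda_k\sqrt{\ln n})$. Thus, uniformly in $\theta$,
$$\rho_n(\theta,k)/\lambda_k=n^{-1/2}\varepsilon^Te(\theta)+o_{\mathbb P}(\sqrt{\ln n}),\qquad e(\theta)=(LW^\circ-\zeta^\beta)/\lambda_k.$$
The vector $e(\theta)$ depends only on the $X_i$, and its entries are bounded by $CB\sqrt k$. With $\sigma^2(X)=\mathbb E(\varepsilon^2|X)$, the leading term has conditional covariance
$$\Sigma_n(\theta,\theta')=n^{-1}\sum_i\sigma^2(X_i)e_i(\theta)e_i(\theta').$$

*Step 1: reduction to expectations.* Changing one $X_i$ affects $O(k)$ entries of each $e(\theta)$, and so changes $\Sigma_n$ by $O(B^2k^2/n)$. The bounded differences inequality [4] gives
$$\mathbb P(|\Sigma_n-\mathbb E\Sigma_n|>n^{-1/4})\le2\exp\{-cn^{1/2}/(Bk)^4\}.$$
Hence $\Sigma_n-\mathbb E\Sigma_n=o_{\mathbb P}(1)$ uniformly over any $n^{O(1)}$ pairs. The braces in (4.6) have $|\cdot|_2$-norm $\prec\eta=o(\lambda_k)$. Therefore
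$$\mathbb E\Sigma_n(\theta,\theta')=\lambda_k^{-2}\mathbb E[\sigma^2(X_1)\Pi\Pi']+o(1),$$
where $\Pi$ and $\Pi'$ are the values of $(S\zeta)_1$ at $\theta$ and $\theta'$. Both are bounded by $2B$ and centered given $X_1$.

*Step 2: variances.* For $\theta=\theta'$, the last expression is
$$\mathbb E\Big[\sigma^2(X_1)\sum_j\lambda_k^{-2}S_{1j}^2v_\theta(U_j^\theta)\Big]+o(1),\qquad v_\theta(U^\theta)=\mathbb E(\zeta^2|U^\theta).$$
Let $v_0(U)=\mathbb E(V^2|U)$. Then $v_\theta\to v_0$ in $L^1$, uniformly on $\Theta_n$. This follows from $\|\zeta-V\|_2\to0$, from (2.4) with $\varphi=V^2-v_0(U)$, and from $\|v_0(U^\theta)-v_0(U)\|_1\to0$. The last limit holds by continuous approximation, as $U^\theta$ and $U$ are uniform and $U^\theta-U\to0$.

The symmetric matrix $(\lambda_k^{-2}S_{ij}^2)$ has row sums at most one, with equality outside $2k$ rows. By exchangeability, replacing $v_\theta$ by a continuous function costs at most a constant times their $L^1$-distance. For continuous functions, use (4.3). We conclude that, uniformly,
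$$\mathbb E\Sigma_n(\theta,\theta)\to\mathbb E[\sigma^2(X)v_0(U)]=v.$$

*Step 3: covariances.* Let the angle between $\theta$ and $\theta'$ be at least $n^{-1+3\delta}$. Put $h_0=n^{-1}\ln^2n$ and
$$I=\{x:|F^\theta(\theta^Tx)-U_1^\theta|\le h_0\},$$
and define $I'$ similarly. We first bound $\mathbb P(X_2\in I\cap I')$.

Let $z$ be the quantile function of $\theta^TX$, clipped at $\pm\|\theta\|B$. By monotonicity,
$$\mathbb E\big[|z(U_1^\theta)-z(U_2^\theta)|1_{\{X_2\in I\}}\big]\le CBh_0^2.$$
Put $t=n^{-1+\delta}$. Up to probability $CBh_0^2/t+O(n^{-3})$, the event $X_2\in I\cap I'$ thus forces $\|X_2\|\le B$ and both projections of $X_2-X_1$ to lie in $[-t,t]$. This confines $X_2$ to a set of volume $CB^{p-2}t^2n^{1-3\delta}$. Consequently,
$$n\,\mathbb P(X_2\in I\cap I')\le CB^pn^{-\delta}\ln^4n.$$

By (4.3), outside an event of probability $O(1/n)$, $\Pi$ can be computed from the observations in $I$, and $\Pi'$ from those in $I'$. Given $X_1$, each other observation falls in $I\cup I'$ with probability at most $4h_0$. Replacing each Bernoulli count by a Poisson count couples the points in $I\cup I'$ with a Poisson process, with error probability at most $16nh_0^2$. Resampling this process on $I\cap I'$ for the computation of $\Pi'$ makes the two statistics conditionally independent. This has mean error probability at most $2n\mathbb P(X_2\in I\cap I')$. Since $\Pi$ and $\Pi'$ are conditionally centered and bounded by $2B$,
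$$|\mathbb E\Sigma_n(\theta,\theta')|\le CkB^{p+2}n^{-\delta}\ln^4n+o(1)\to0.$$

*Step 4: Gaussian comparison.* Condition on the $X_i$. Take $n^{O(1)}$ vectors $e^{(l)}$ with entries $O(B\sqrt k)$, and let $M=\max_ln^{-1/2}\varepsilon^Te^{(l)}$. Define $M^*$ in the same way from independent $\mathcal N(0,\sigma^2(X_i))$ errors. We use Lindeberg's method with a smooth maximum, as in Chatterjee [5].

The function $(\ln n)^{-1}\ln\sum_ln^{z_l}$ is within a constant of $\max_lz_l$. After composition with a smooth step function, its third derivative in a direction $u$ is at most $C(\ln n)^2\max_l|u_l|^3$. Replacing the errors one at a time changes the expectation by $O(n^{-1/2}B^3k^{3/2}\ln^2n)=o(1)$ in total. Thus, uniformly in $t$,
$$\mathbb P(M^*\le t-C)-o(1)\le\mathbb P(M\le t)\le\mathbb P(M^*\le t+C)+o(1).\tag{4.11}$$

Now let $M^*$ be the maximum of any $N\to\infty$ centered jointly Gaussian variables. Suppose their variances are at most $\bar\sigma^2$ and their pairwise differences have variances at least $2\underline\sigma^2$. The Sudakov–Fernique inequality and the standard bounds for Gaussian maxima [4] give
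$$(1-o(1))\underline\sigma\sqrt{2\ln N}\le\mathbb EM^*\le\bar\sigma\sqrt{2\ln N},\qquad\operatorname{Var}M^*\le\bar\sigma^2.\tag{4.12}$$

*Step 5: the two bounds.* The set $\Theta_n$ contains $N\asymp n^{(p-1)(1-\alpha-3\delta)}$ points with mutual angles at least $n^{-1+3\delta}$. By Steps 1–3, their conditional covariance matrix is $v$ times the identity, up to a uniform $o_{\mathbb P}(1)$ in each entry. By (4.11) and (4.12), the normalized supremum is at least
$$\{2(p-1)(1-\alpha-3\delta)v\}^{1/2}-o_{\mathbb P}(1).$$

Conversely, choose $O(n^{(p-1)(1-\alpha+2\delta)})$ points $\theta'\in\Theta_n$ whose directions approximate all directions in $\Theta_n$ within $n^{-1-2\delta}$. On this net, the normalized maximum is at most
$$\{2(p-1)(1-\alpha+2\delta)v\}^{1/2}+o_{\mathbb P}(1).$$
Ranks depend only on the direction. Repeat the argument of Lemma 4.4 with $t=n^{-1-\delta}$, on the event $\max_i\|X_i\|\le B$. For each $\theta'$, the number of close indices is dominated by a binomial variable with parameters $n$ and $Cn^{-\delta}$. With probability tending to one, therefore, at most $Cn^{1-\delta}$ ranks differ between any $\theta$ and its net point. This gives
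$$|e(\theta)-e(\theta')|_2^2\le CkB^2n^{-\delta}.$$
The $\binom n2$ hyperplanes $\theta^T(X_i-X_j)=0$ generate only $O(n^{2p})$ rank vectors, so there are $n^{O(1)}$ such differences. By (4.11) and (4.12), they contribute $O_{\mathbb P}(1)$ to the supremum of $n^{-1/2}\varepsilon^Te(\theta)$.

Let $\delta\to0$. The other sign is treated by replacing $e$ with $-e$. □

PROOF OF COROLLARY 2.4. Sufficiency has been proved. If $k/\ln n\not\to\infty$, then $k=O(\ln n)$ along a subsequence. Apply the preceding proof with $\alpha=1/2$, and let $\hat\beta$ maximize $\rho_n$ over the finite set used for the lower bound. Then (2.2) fails. So does (2.3), since the expansion of $D_n$ in case (b) is valid along this subsequence.

If $k/\ln n\to\infty$ and (2.3) holds for $\hat\beta=\beta$, then $D_n(\beta,k)\to0$. But
$$D_n(\beta,k)=n^{1/2}\mathcal E(\psi,\bar W)\sim\tfrac12n^{1/2}\int t^2\kappa(t)\,dt\int\psi'\bar W',$$
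which has exact order $n^{1/2}h^2$. □

PROOF OF THEOREM 2.5. Let $x_1$, $x_2$ and $\varepsilon$ be independent, with $x_1$ uniform on $(0,1)$, $x_2$ uniform on $\{0,1\}$ and $\varepsilon$ standard normal. Let $Y=x_1+\varepsilon$ and $s=0$. Put
$$n_j=\lceil e^{(j!)^2}\rceil,\qquad g_j(u)=\cos(n_j^{1/2+\delta/2}u^2),\qquad W^*=\sum_{j\ge1}g_j(x_1)/j!,\qquad W=W^*+x_2.$$
The modulus of continuity of $W^*$ is at most $C\sum_j\min(1,n_jt)/j!$. Splitting at $n_j=t^{-1/2}$ shows that it is $O(|\ln t|^{-1/2})$. Moreover, $V=x_2-1/2$, and $\mathbb E(V|\theta^TX)$ vanishes outside an event of probability $O(\|\theta-\beta\|)$. Thus $\omega$ is as stated, and the weight $x_2$ alone satisfies A. By linearity and Theorem 2.1, it suffices to consider the remainder for $W^*$.

Let $n=n_j$, so that $j!\sim\sqrt{\ln n}$. Take $\theta_l=(1,t_l)^T$, where $t_l=ln^{-1/2-\delta/4}$ and $0\le l\le n^{\delta/4}$, and let $L_l$ be the corresponding matrix. By (4.3), the projections of neighbors differ by $O_{\mathbb P}(n^{-1/2-\delta})$, and their first coordinates by $O_{\mathbb P}(n^{-1/2})$, uniformly in $l$.

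The terms of $W^*$ before the $j$th have Lipschitz constant $n^{o(1)}$, and those after it sum to $o(1/j!)$. Hence $j!\,L_lW^*=L_lg_j+o_{\mathbb P}(1)$ uniformly in all entries. Consider an observation with $x_{2i}=1$. Its neighbors have first coordinate $x_{1i}$ or $x_{1i}+t_l$, up to $O_{\mathbb P}(n^{-1/2-\delta})$, according as their second coordinate is one or zero. Therefore
$$j!\,(L_lW^*)_i=(L_lx_2)_i\{g_j(x_{1i})-g_j(x_{1i}+t_l)\}+o_{\mathbb P}(1).$$
By (4.7), $|L_lx_2-(x_2-1/2)|_2=o_{\mathbb P}(1)$ uniformly in $l$.

Uniformly in $l\ne l'$,
$$\int_0^1\{g_j(u+t_l)-g_j(u+t_{l'})\}^2du\to1.$$
Indeed, after expanding into cosines, every nonconstant term has either a linear phase with slope at least $2n^{\delta/4}$ in absolute value, or a quadratic phase whose leading coefficient tends to infinity. Hoeffding's inequality transfers this limit to the sample means over $\{i:x_{2i}=1\}$. With probability tending to one, we thus have
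$$|L_lW^*-L_{l'}W^*|_2^2\ge\frac1{9\ln n},\qquad|L_lW^*|_2^2\le\frac C{\ln n}\qquad\text{for all }l\ne l'.$$

Given the $X_i$, the variables $n^{-1/2}\varepsilon^TL_lW^*$ are centered Gaussian. By (4.12), their maximum exceeds some fixed $c>0$ with probability tending to one. The vector of remainders is a translate of this Gaussian vector by a function of the $X_i$. By Anderson's inequality [2], translation does not increase the probability of a symmetric convex set. Hence $\mathbb P(\max_l|\rho_n(\theta_l,k)|\le c)\to0$ along the $n_j$. Let $\hat\beta$ be a maximizing $\theta_l$. □

PROOF OF THEOREM 2.6. We may assume $\alpha<1/2$. Under either hypothesis, $r_n(k)\to0$. With arbitrarily high probability, $\hat\beta$ lies in a nonrandom subset of $\Theta_n$ of bounded cardinality. On this set, use Lemma 4.3 with $m=2$ in the proof of Theorem 2.1. The other estimates in that proof, and the expansion of $D_n$, require only $\eta\to0$ and $k\to\infty$. □

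PROOF OF COROLLARY 3.1. Since $D_n((1+n^{-1/2})\beta,k)=D_n(\beta,k)$, its expansion gives $G\beta=0$. The last $p-1$ columns of $G$ therefore form a basis of its range. By (2.3), $\hat G$ converges to them in probability. By (4.7), Hölder's inequality and $n^{-1/2}\max_i|s(X_i)|=o_{\mathbb P}(1)$, we have $\hat\Sigma\to\Sigma$ in probability.

The minimization thus removes the term $Gn^{1/2}(\hat\beta-\beta)$ up to $o_{\mathbb P}(1)$. By the central limit theorem, what remains converges to the squared length of the projection of an $\mathcal N(\Sigma^{-1/2}\mu,I_d)$ vector onto the orthogonal complement of the range of $\Sigma^{-1/2}G$. □

## REFERENCES

[1] Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. *Econometrica* **84** 781–807.

[2] Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

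[3] Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* **33** 514–560.

[4] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[5] Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

[6] Escanciano, J. C., Jacho-Chávez, D. and Lewbel, A. (2014). Uniform convergence of weighted sums of non and semiparametric residuals for estimation and testing. *J. Econometrics* **178** 426–443.

[7] Escanciano, J. C. and Song, K. (2010). Testing single-index restrictions with a focus on average derivatives. *J. Econometrics* **156** 377–391.

[8] Fan, Y. and Li, Q. (1996). Consistent model specification tests: Omitted variables and semiparametric functional forms. *Econometrica* **64** 865–890.

[9] Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. *Econometrica* **50** 1029–1054.

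[10] He, Y. and Han, F. (2023). On propensity score matching with a diverging number of matches. arXiv:2310.14142.

[11] Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. *J. Econometrics* **58** 71–120.

[12] Kormos, M., van der Pas, S. and van der Vaart, A. (2023). Asymptotics of caliper matching estimators for average treatment effects. arXiv:2304.08373.

[13] Maistre, S. and Patilea, V. (2014). Nonparametric model checks of single-index assumptions. arXiv:1410.4934.

[14] Song, K. (2013). Semiparametric models with single-index nuisance parameters. arXiv:1307.5806.

[15] Stute, W. and Zhu, L.-X. (2005). Nonparametric checks for single-index models. *Ann. Statist.* **33** 1048–1083.

[16] Xia, Y., Li, W. K., Tong, H. and Zhang, D. (2004). A goodness-of-fit test for single-index models. *Statist. Sinica* **14** 1–39.

[17] Yatchew, A. (1997). An elementary estimator of the partial linear model. *Econom. Lett.* **57** 135–143.
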